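\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}

\title{A commutator proof that numerical ranges\\ of constant width are disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang and Kim that disks are the
only numerical ranges of complex matrices with constant width. Constant
width makes a linear commutator equation singular in every direction, so
the equation has a polynomial solution. That solution yields a trace
formula for the support function, from which the disk can be read off.
\end{abstract}

For \(A\in\C^{n\times n}\), the numerical range
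\[
  W(A)=\{x^*Ax:x\in\C^n,\ x^*x=1\}
\]
is a compact convex set (Toeplitz--Hausdorff \cite{Hausdorff1919}). Like
every such set \cite[Sec.~1.7]{Schneider2014}, it is determined by its
support function on the unit circle \(\T\),
\[
  h(z)=\max_{w\in W(A)}\operatorname{Re}(\bar z w),\qquad z\in\T.
\]
It has constant width \(d\) when \(h(z)+h(-z)=d\) for all \(z\in\T\).
Many convex sets other than disks have constant width. The conjecture of
Chien, Nakazato, and Meng \cite{CNM2019} that none of them is the
numerical range of a matrix was recently proved by Jiang and Kim
\cite{JiangKim2026}. Their proof extracts a rational function from the
greatest common divisor of two shifted characteristic polynomials over
a function field. It then controls the poles and degree of that function by
a norm estimate and recovers finitely many excluded directions. We solve
a homogeneous linear system instead. This gives one formula for \(h\)
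that holds in every direction, with no characteristic polynomials, no
estimates, and no separate cases.

\begin{theorem}[Jiang and Kim]
Let \(n\geq1\), \(A\in\C^{n\times n}\), and \(d\geq0\). Then \(W(A)\) is
of constant width \(d\) exactly when
\(W(A)=\{w\in\C:|w-c|\leq d/2\}\) for some \(c\in\C\).
\end{theorem}

\begin{proof}
The disk in the statement has support function
\(d/2+\operatorname{Re}(\bar z c)\), and hence constant width \(d\).
Conversely, assume that \(h(z)+h(-z)=d\) on \(\T\), and put
\(H(z)=\frac12(z^{-1}A+zA^*)\).

First fix \(z\in\T\). Then \(H(z)\) is Hermitian with quadratic form
\(\operatorname{Re}(\bar z\,x^*Ax)\), so its largest eigenvalue is
\(h(z)\) and its smallest is \(-h(-z)=h(z)-d\). Consider the equation
\begin{equation}\label{eq:commutator}
  H(z)X-XH(z)=dX
\end{equation}
for an \(n\times n\) matrix \(X\). In a basis where
\(H(z)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)\), it reads
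\((\lambda_i-\lambda_j-d)\,x_{ij}=0\). The first factor vanishes exactly
when \(\lambda_i\) is the largest eigenvalue and \(\lambda_j\) the
smallest. Hence \eqref{eq:commutator} has a nonzero solution, and every
solution satisfies
\begin{equation}\label{eq:eigen}
  H(z)X=h(z)X.
\end{equation}

Now let \(z\) vary. In the standard basis, \eqref{eq:commutator} is a
system of \(n^2\) homogeneous linear equations in \(n^2\) unknowns, with
coefficients rational in \(z\). Its determinant vanishes on \(\T\), hence
identically, so it has a nonzero solution \(X(z)\) with rational
functions as entries. Rescale \(X(z)\) so that its entries are
polynomials with greatest common divisor \(1\). Then some polynomial
combination of the entries equals \(1\); that is,
\(\tr\bigl(Y(z)X(z)\bigr)=1\) for some polynomial matrix \(Y(z)\).
Multiplying \eqref{eq:eigen} by \(Y(z)\) and taking the trace gives
\[
  h(z)=\tr\bigl(Y(z)H(z)X(z)\bigr),\qquad z\in\T.
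\]

The right side is a Laurent polynomial \(\sum a_kz^k\) with no power
below \(z^{-1}\). It is real on \(\T\), so \(a_k=\overline{a_{-k}}\), and
there is no power above \(z\) either. Therefore
\(h(z)=a_0+\operatorname{Re}(\bar z c)\) with \(c=2a_{-1}\), and
\(2a_0=h(z)+h(-z)=d\). So \(W(A)\) has the support function of the disk
\(|w-c|\leq d/2\), and equals that disk.
\end{proof}

\section*{Acknowledgments}

The description of \(h(z)\) as an eigenvalue goes back to Kippenhahn
\cite{Kippenhahn1951}. From \cite{JiangKim2026} we take the observation
that two eigenvalues differing by the width must be the extreme ones;
the use of such pairs is credited there to Ilya Spitkovsky. The plan of
reaching a Laurent polynomial and comparing its coefficients is also
from that paper. The spectrum of \(X\mapsto HX-XH\)
\cite[Sec.~4.4]{HornJohnson1991} and polynomial null vectors of singular
pencils \cite[Ch.~XII]{Gantmacher1959} are classical, and determinants
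that vanish on \(\T\) are a standard tool for circular numerical ranges
(see, for example, \cite[Sec.~6]{LewisOverton2019}). The contribution of
this note is to apply equation \eqref{eq:commutator} to the problem and
to obtain the trace formula from it.

\end{document}
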